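# When does preferential attachment remember its seed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grow a tree from a finite seed by attaching each new vertex to a vertex of degree $d$ with probability proportional to $f(d)$. It was known that the unlabelled tree retains information about its seed forever when $f$ is affine. We prove this for $f(d)=d^\alpha$ for every real $\alpha$, and for large classes of other attachment functions. We also show that it can fail: for $f(d)=d(1+\log d)^\beta$ with $\beta>1$, all seeds become indistinguishable in total variation. Thus, as reinforcement increases, memory of the seed is lost and then regained. The loss is governed by the sums $\sum_{d\le j\le e^d}1/f(j)$, and can occur without explosion.

## 1. Introduction

Fix $f:\{1,2,\dots\}\to(0,\infty)$ and a finite tree $S$ with at least two vertices, the *seed*. Put $T^S_{|S|}=S$. Obtain $T^S_{n+1}$ from $T^S_n$ by attaching a new leaf to a vertex $v$ chosen with probability proportional to $f(\deg v)$. Trees are observed up to isomorphism. The limit
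$$\delta_f(S,S')=\lim_{n\to\infty}d_{\rm TV}(T_n^S,T_n^{S'})$$
exists by monotonicity.

### Previous results

For $f(d)=d$, Peköz, Röllin and Ross [12] gave explicit limit laws for the degree of a fixed vertex, with optimal rates of convergence. These laws depend on the initial condition. Bubeck, Mossel and Rácz [4] used such laws to show that $\delta_f(S,S')>0$ for seeds with different degree profiles. They conjectured that $\delta_f$ is a metric on trees with at least three vertices.

Curien, Duquesne, Kortchemski and Manolescu [5] proved this conjecture. Bubeck, Eldan, Mossel and Rácz [3] proved its analogue for constant $f$, and Marchand and Manolescu [9] for $f(d)=d+a$, $a>-1$.

These proofs use the Pólya urn structure of affine models, in which the total weight at step $n$ is deterministic. The nonlinear problem was raised in [3, 4] and, to my knowledge, has remained open. Rácz and Bubeck [13, Question 4.3] ask for a natural large class of models in which the seed has an influence, and for a natural model in which it has none. We provide both.

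### New results

For a signed measure $\mu$ on unlabelled trees with $k$ vertices, put $\mu_n=\sum_S\mu(S)\,\mathrm{Law}(T_n^S)$. Call $\mu$ *forgotten* if $\|\mu_n\|_1\to0$. Say that $f$ *remembers seeds* if, for every $k\ge2$, only $\mu=0$ is forgotten. This means that even a prior distribution on seeds of size $k$ remains identifiable.

If $f$ remembers seeds, then $\delta_f$ is a metric on trees with at least three vertices. Indeed, for non-isomorphic $S,S'$ with $3\le|S|\le|S'|$, take $\mu=\mathrm{Law}(T^S_{|S'|})-\mathrm{Law}(S')$. This is nonzero, because the number of leaves of $T^S_n$ is not deterministic for $n>|S|$.

We assume throughout that
$$f(d+1)+f(1)>f(d)\qquad(d\ge1).\tag{1}$$
Every monotone $f$ satisfies (1). Put
$$I(d)=\sum_{d\le j\le e^d}\frac1{f(j)}.$$

**Theorem 1.** *The function $f$ remembers seeds in each of the following cases.*

- **(A)** *$f(d)=o(d)$, or $f(d)/d$ is nonincreasing.*
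- **(B)** *$f(d)/d$ is nondecreasing and $I(d)\to\infty$.*
- **(C)** *$\sum_{j\ge d}1/f(j)=O(d^{-\varepsilon})$ for some $\varepsilon>0$.*

**Theorem 2.** *Suppose that $f(d)/d$ is nondecreasing, $I(d)\to0$, and $\liminf_{d\to\infty}\log f(d)/\log d=1$. Then $\delta_f(S,S')=0$ for all seeds $S,S'$.*

**Corollary 3.** *For $f(d)=d^\alpha$ with any $\alpha\in\mathbb R$, $\delta_f$ is a metric on trees with at least three vertices. For $f(d)=d(1+\log d)^\beta$, it is such a metric if $\beta\le1$ and is identically zero if $\beta>1$.*

(For $\beta<0$ the function is increasing after a possible initial decrease, so (1) holds.)

The two theorems decide the question whenever $f(d)/d$ is nondecreasing and $I(d)$ tends to $0$ or $\infty$, since $\liminf\log f(d)/\log d>1$ implies (C). We do not treat the borderline case in which $I(d)$ does neither.

Theorem 2 does not require $\sum1/f(d)<\infty$. For an example, let $l_0(d)=d$, $l_{i+1}=\max(1,\log l_i)$ and $f(d)=(1+\log^*d)\prod_{i\ge0}l_i(d)$. Then $I(d)\asymp1/\log^*d$ and $\sum1/f(d)=\infty$.

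### Method

As in [5], we count weighted embeddings of finite trees. We also use the continuous-time embedding of [1, 11, 14]. The expected counts are not explicit for nonlinear $f$. However, we can extract from them the finitely supported eigenfunctions of the generator. A forgotten measure must therefore satisfy exact algebraic identities. We show that these force a certain sequence to be both eventually rational and alternating in sign.

Constants $c,C$ may change from line to line. We write $x_\pm=\max(\pm x,0)$, $f_1=f(1)$ and $f_2=f(2)$.

## 2. Reduction of Theorem 1 to two propositions

A *planted tree* is a rooted tree with an extra half-edge at the root, counted in its degree. Let $L_n$ be the path with $n$ vertices planted at an end, and let $\bullet=L_1$. For planted $R$, obtain $R^{+n}$ by adding a *stem* of $n$ vertices of degree two above the root. Embeddings of planted trees preserve the root. Put $Z(X)=\sum_{v\in X}f(d_X(v))$. By (1), adding a leaf strictly increases $Z$.

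### Continuous time

Give each potential vertex $v$ independent standard exponential variables $E_{v,j}$. The vertex stays at degree $j$ for time $E_{v,j}/f(j)$ and then has a new child. Listing the vertices in order of birth gives the chain $(T_n)$. Let $v_n$ be the $n$th vertex, $\sigma_n$ its birth time, and $T_\infty=\bigcup_nT_n$. The process *explodes* if $\lim\sigma_n<\infty$.

The same construction applies to planted trees, with generator
$$Q\varphi(X)=\sum_{v\in X}f(d_X(v))\,\varphi(X+\text{leaf at }v)-Z(X)\varphi(X).$$

Fix a signed measure $\mu$ on trees with $k$ vertices, and write $\mathbb E_\mu=\sum_S\mu(S)\mathbb E_S$. Call a function of $T_\infty$ and its birth times *invariant* if it is unchanged by isomorphisms, by a common shift of all birth times, and by altering finitely many birth times.

**Lemma 4.** *If $\mu$ is forgotten, and $F$ is invariant and integrable under every seed, then $\mathbb E_\mu F=0$.*

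*Proof.* For bounded $F$, the Markov property at $\sigma_n$ gives $\mathbb E_\mu F=\sum_T\mu_n(T)\,\mathbb E_TF$, which tends to zero. The general case follows by truncation. ∎

Once an edge exists, its two sides evolve as independent planted trees. For an oriented edge $e$ of $S$, call these sides $S_e^-$ and $S_e^+$. The edge created at step $n>k$ has sides $\bullet$ and $G_n$, where $G_n$ is $T_n-v_n$ planted at the parent of $v_n$. Define
$$\mathcal E(\varphi)=\sum_{n>k}\mathbb E_\mu\,\varphi(G_n),$$
$$\langle\varphi,\varphi'\rangle=\sum_S\mu(S)\sum_e\varphi(S_e^-)\varphi'(S_e^+)+\mathcal E(\varphi)\varphi'(\bullet)+\varphi(\bullet)\mathcal E(\varphi').\tag{2}$$
Thus (2) sums over all oriented edges, evaluating their two sides at the time of creation. When convergence is at issue, (2) is read as a single sum over edges.

### Eigenfunctions

Let $R$ be a finite planted tree. For a subtree $A$ and a vertex $x\notin A$ adjacent to $v\in A$, write $f_{A,x}=f(d_A(v))$. On the planted subtrees $A\subseteq R$ containing the root, define
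$$\Phi_R(R)=1,\qquad (Z(A)-Z(R))\,\Phi_R(A)=\sum_xf_{A,x}\Phi_R(A+x).\tag{3}$$
By (1), $\Phi_R(A)$ is nonzero, with sign $(-1)^{|R|-|A|}$. Put
$$\varphi_R(X)=\frac1{\Phi_R(\bullet)}\sum_{\text{embeddings }\iota:X\to R}\Phi_R(\iota X),\qquad b(R)=\mathcal E(\varphi_R).$$
Then $\varphi_R$ has finite support and $\varphi_R(\bullet)=1$. Equation (3) gives $Q\varphi_R=-Z(R)\varphi_R$.

Call $R,\tilde R$ *$\ell$-twins* if they have the same multiset of degrees and both have a stem of at least $\ell$ vertices. For such a pair,
$$\varphi_R(X)=\varphi_{\tilde R}(X)\quad\text{whenever }|X|\le\ell.\tag{4}$$
Indeed, both functions vanish on such $X$ unless $X=L_j$. The eigenvalue equation determines their values on $L_1,\dots,L_\ell$ successively from $Z(R)=Z(\tilde R)$.

Theorem 1 follows from the next two propositions.

**Proposition 5.** *Assume (A), (B) or (C). If $\mu$ is forgotten, then there is $\ell$ such that $b(R)=b(\tilde R)$ for all $\ell$-twins.*

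**Proposition 6.** *If there is $\ell$ such that $b(R)=b(\tilde R)$ for all $\ell$-twins, then $\mu=0$.*

## 3. Proof of Proposition 6

**Step 1: a product formula for $b$.** Complete the half-edge of $R$ to an edge ending at a new leaf $o$, and call the resulting tree $\hat R$. For a subtree $A\subseteq\hat R$ with at least two vertices, put
$$D(A)=\sum_{v\in A\setminus\{o\}}f(d_A(v))-Z(R)\mathbf 1_{\{o\in A\}}.$$
Then $D(\hat R)=0$. For proper $A$, the number $D(A)$ is positive if $o\notin A$ and negative if $o\in A$. Define
$$\Psi(\hat R)=1,\qquad D(A)\Psi(A)=\sum_xf_{A,x}\Psi(A+x).\tag{5}$$
If $o\in A$, then $\Psi(A)=\Phi_R(A-o)$.

An embedding of $G_n$ in $R$ is an embedding of $T_n$ in $\hat R$ that sends $v_n$ to $o$. A history $T_k\subset\dots\subset T_n$ together with such an embedding is specified by:

- an embedding of the seed in $R$, with image $A_0$;
- a chain $A_{j+1}=A_j+x_j$ of subtrees, stopped when $o$ is added.

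The history has probability $\prod_j f_{A_j,x_j}/D(A_j)$. With $\mu^*(A)=\mu(A)|\mathrm{Aut}\,A|$, it follows that
$$\Phi_R(\bullet)\,b(R)=\sum_{A\subseteq R,\ |A|=k}\mu^*(A)\Psi(A),$$
where the sum is over unrooted subtrees.

Let $R_v$ be the planted subtree consisting of $v$ and its descendants. For $v\in R$ and a proper subset $J$ of its neighbours in $\hat R$, put
$$D_v(J)=f(d_R(v)-|J|)-f(d_R(v))-\sum_{u\in J}w_{v,u}.$$
Here $w_{v,u}=Z(R_u)$ if $u$ is a child of $v$, and $w_{v,u}=-Z(R_v)$ if $u$ is its parent. This is the value of $D$ on the tree obtained by removing the components of $\hat R-v$ that meet $J$. It is therefore nonzero for $J\ne\emptyset$. Define
$$\theta_v(\emptyset)=1,\qquad D_v(J)\theta_v(J)=f(d_R(v)-|J|)\sum_{u\in J}\theta_v(J\setminus\{u\}).$$
The function $\theta_v$ depends only on $R_v$.

Let $J_v(A)$ be the set of neighbours of $v$ that are farther from $A$ than $v$ is. Then $D(A)=\sum_{v\in A\setminus\{o\}}D_v(J_v(A))$. Adding to $A$ a neighbour $x$ of $v\in A$ removes $x$ from $J_v(A)$ and changes no other set $J_u(A)$. Hence $\prod_{v\in R}\theta_v(J_v(A))$ solves (5), and so equals $\Psi(A)$. Writing $C_v$ for the set of children of $v$, we obtain
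$$b(R)=\sum_{A\subseteq R,\ |A|=k}\mu^*(A)\prod_{v\in R}\frac{\theta_v(J_v(A))}{\theta_v(C_v)}.\tag{6}$$
The denominators are nonzero, since their product is $\Phi_R(\bullet)$. Only vertices of $A$ and their ancestors can contribute factors different from one.

If $v$ has one child $u$ and $z=Z(R_u)$, then
$$\theta_v(\{u\})=-\frac{f_1}{z+f_2-f_1},\qquad\theta_v(\{\text{parent}\})=\frac{f_1}{z+f_1}.\tag{7}$$
The ratio of the second to the first is $\alpha(z)=-(z+f_2-f_1)/(z+f_1)$. It is negative and tends to $-1$ as $z\to\infty$.

**Step 2: for every $R$, the sequence $b(R^{+n})$ is eventually a rational function of $n$.** Let $Y_{n,q}$ have a root $y$ with two children, carrying $R^{+n}$ and $L_q$. Fix $q$ and $j$. In (6), separate the subtrees $A$ that are contained in $R^{+n}$. For $n\ge k$ this gives
$$b(Y_{n,q}^{+j})=r_{q,j}(n)\,b(R^{+n})+s_{q,j}(n).$$
Both $r_{q,j}$ and $s_{q,j}$ are rational in $n$. They involve a fixed finite set of vertices near $y$, and the weights $w_{v,u}$ are affine in $n$.

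The coefficient $r_{q,j}$ is a product of $j$ factors $\alpha$ and the ratio
$$\theta_y(\{u_0,u_2\})/\theta_y(\{u_1,u_2\}),$$
where $u_0$ is the parent of $y$, $u_1$ carries $R^{+n}$, and $u_2$ carries $L_q$. As $n\to\infty$, both $\theta_y(\{u_0\})$ and $\theta_y(\{u_1\})$ tend to zero, while $\theta_y(\{u_2\})$ is a nonzero constant. Also $D_y(\{u_0,u_2\})\sim nf_2$ and $D_y(\{u_1,u_2\})\sim-nf_2$. So the ratio tends to $-1$, and $r_{q,j}(n)\to(-1)^{j+1}$.

The trees $Y_{n,2}^{+\ell}$ and $Y_{n,1}^{+(\ell+1)}$ are $\ell$-twins. Hence
$$\big(r_{2,\ell}(n)-r_{1,\ell+1}(n)\big)\,b(R^{+n})=s_{1,\ell+1}(n)-s_{2,\ell}(n).$$
The coefficient on the left tends to $\pm2$, which proves the claim.

**Step 3: $\mu$ gives no mass to the path $P_k$.** Put $b_n=b(L_n)$ and $\gamma=2f_1/f_2-1>-1$. Then $\alpha(Z(L_n))=-n/(n+\gamma)$. In (6) for $L_{n+1}$, separate the copy of $P_k$ that contains the root. By (7),
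$$b_1=0,\qquad b_{n+1}=-\frac n{n+\gamma}\Big(b_n+a\prod_{i=1}^{k-2}(n-i)\Big),\qquad a=\mu^*(P_k)\Big(-\frac{f_2}{f_1}\Big)^{k-2}.$$
Let $\pi_n=\prod_{j<n}(1+\gamma/j)$, so that $\sum_{n\ge1}\pi_nt^{n-1}=(1-t)^{-\gamma-1}$. For $G(t)=\sum_{n\ge1}\pi_nb_nt^{n-1}$, the recurrence becomes
$$(1+t)G(t)=-a\,t^{k-1}\frac{d^{k-2}}{dt^{k-2}}(1-t)^{-\gamma-1}.$$
If $a\neq0$, then $G$ is unbounded as $t\downarrow-1$.

On the other hand, $b_n$ is eventually rational by Step 2. If $r$ is rational, the first difference of $\pi_nr(n)$ is $\pi_n$ times a rational function of smaller degree. Since $\pi_n=O(n^\gamma)$, differences of $\pi_nb_n$ of sufficiently high order are absolutely summable. So $(1-t)^mG(t)$ is bounded on $(-1,1)$ for some $m$. Therefore $a=0$.

**Step 4: conclusion.** In a tree that is not a path, a *leg* is the path from a leaf up to, but excluding, the nearest vertex of degree at least three. Suppose $\mu\ne0$. Among the trees in its support, choose $S$ with a leg of the largest size $m$. Remove this leg, and plant the remaining tree $R$ at the vertex where the leg was attached.

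Let $n>k$, and let $A\subseteq R^{+n}$ satisfy $\mu(A)\ne0$. By Step 3, $A$ is not a path. So it meets $R$, and its stem vertices lie in one leg of $A$. There are at least $k-|R|=m$ such vertices. By maximality there are exactly $m$, and $A$ consists of $R$ and the lowest $m$ stem vertices.

Thus (6) for $R^{+n}$ has a single term. Its numerators are $\theta_v(\emptyset)=1$ or, on the stem, $\theta_v(\{\text{parent}\})>0$. The term is therefore nonzero, and it is multiplied by a factor $\alpha<0$ whenever $n$ increases by one. An eventually rational sequence cannot alternate in sign forever. This contradicts Step 2. ∎

## 4. Proof of Proposition 5 in case (C)

Choose $\ell\ge k$ such that
$$\sum_j\Big(\sum_{i\ge j}1/f(i)\Big)^\ell<\infty.\tag{8}$$
Let $R,\tilde R$ be $\ell$-twins. Put $\varphi=\varphi_R-\varphi_{\tilde R}$, extended by zero to infinite trees. Define the invariant statistic
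$$F=\sum_{(v,u)}\mathbf 1\{v\text{ has infinite degree in }T_\infty\}\,\varphi(\text{the side of }u),$$
where the sum is over oriented edges of $T_\infty$.

**Integrability.** Let $H_v$ be the event that $v$ has infinite degree in $T_\infty$. Distinct vertices almost surely reach infinite degree at distinct times, so $\sum_v\mathbb P(H_v)\le1$.

Put $Y_{v,j}=\sum_{i\ge j}E_{v,i}/f(i)$. Let $K_{v,j}$ be the event that the child born when $v$ reaches degree $j$ acquires $\ell$ descendants within time $Y_{v,j}$. The first $\ell$ jump rates starting from $\bullet$ are bounded. So Minkowski's inequality gives
$$\mathbb P(K_{v,j})\le C\,\mathbb EY_{v,j}^\ell\le C\Big(\sum_{i\ge j}1/f(i)\Big)^\ell.$$

Condition on all variables other than those of $v$ and its future descendants. The event $H_v$ says that $v$ reaches infinite degree before the rest of the tree, or the subtree of any of its children, explodes. For the child above, this means that its subtree takes time at least $Y_{v,j}$ to explode. Hence $H_v$ is decreasing in the holding times of $v$ and increasing in those of its descendants. The event $K_{v,j}$ has the opposite monotonicities and does not depend on the conditioned variables. Harris's inequality gives
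$$\mathbb P(H_v\cap K_{v,j})\le\mathbb P(H_v)\mathbb P(K_{v,j}).$$
By (4), $|F|\le\|\varphi\|_\infty\big(k+\sum_{v,j}\mathbf 1_{H_v\cap K_{v,j}}\big)$. This is integrable by (8).

**The expectation.** For a planted tree $X$, let $\tau$ be the explosion time of the process started from $X$, and put
$$a(X)=\mathbb E_X\big[e^{-Z(R)\tau};H_{\rm root}\big].$$
The function $\varphi$ is a finitely supported eigenfunction. So its expectation at time $t$, starting from $X'$, is $e^{-Z(R)t}\varphi(X')$. By independence, an oriented edge created with sides $(X,X')$ contributes $a(X)\varphi(X')$ to the expectation of $F$. Lemma 4 and (4) now give
$$0=\mathbb E_\mu F=\langle a,\varphi\rangle=a(\bullet)\big(b(R)-b(\tilde R)\big).$$

Finally, $a(\bullet)>0$. Given the holding times of the root, the probability of $H_{\rm root}$ is $\prod_{j\ge2}(1-q_j)$, where $q_j<1$ and $q_j\le CY_{{\rm root},j}^\ell$. By (8), this product is almost surely positive. ∎

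## 5. Clocks in cases (A) and (B)

### Persistent hubs

Suppose that $f(d)/d$ is nondecreasing. Let $H(d)=\sum_{j<d}1/f(j)$, and let $s_v(d)$ be the time at which $v$ reaches degree $d$. Since $f(j)\ge f_1j$, the martingale convergence theorem shows that
$$\zeta_v=\lim_{d\to\infty}\big(s_v(d)-H(d)\big)$$
exists and is finite almost surely. These limits are almost surely distinct: if $v\ne u$ is not an ancestor of $u$, a holding time of $v$ shifts $\zeta_v$ and does not affect $\zeta_u$.

Let $m_n$ be the maximum degree of $T_n$. Persistence results such as (b) below are known [2, 6, 7]. We include a short proof.

**Lemma 7.** *Suppose $f(d)/d$ is nondecreasing. From any finite initial tree, planted or not:*

*(a) $\mathbb P(m_n<n^{1/8})=O(n^{-K})$ for every $K$;*

*(b) almost surely one vertex, the* hub, *is the first to reach degree $N$ for all large $N$.*

*Proof.* (a) Fix an integer $K$ and put $r=\lceil\sqrt n\,\rceil$. Before step $2r$, the total rate is at most $2rf(K)$ as long as all degrees are at most $K$. So for a small constant $t_0>0$,
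$$\mathbb P(m_{2r}\le K,\ \sigma_{2r}-\sigma_r<t_0)\le e^{-cr}.$$
Within time $t_0$, each of the $r$ vertices present at $\sigma_r$ independently exceeds degree $K$ with probability bounded below. Hence $\mathbb P(m_{2r}\le K)\le2e^{-cr}$.

We have $Z(T_j)\le2jf(m_j)/m_j$, so the maximum degree increases at step $j$ with probability at least $m_j/(2j)$. On $\{m_j>K\}$, the quantity $V_j=\prod_{i=1}^K(m_j-i)^{-1}$ therefore satisfies
$$\mathbb E[V_{j+1}\mid T_j]\le\Big(1-\frac K{2j}\Big)V_j.$$
Thus $\mathbb E[V_n;m_{2r}>K]\le Cn^{-K/4}$. Markov's inequality gives $\mathbb P(m_n<n^{1/8})=O(n^{-K/8})$, and $K$ was arbitrary.

(b) At time $\sigma_n$, choose a vertex of degree $m=m_n$. Let $E_j$ be its remaining exponential variables, and $E_j'$ those of $v_n$. If $v_n$ is ever the first to reach some degree, then
$$\sum_{j<m}\frac{E_j'}{f(j)}\le\sup_N\sum_{m\le j<N}\frac{E_j-E_j'}{f(j)}.$$
For large $m$, Doob's exponential inequality with parameter $\sqrt m$ bounds the probability of this by
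$$\prod_{j<m}\Big(1+\frac{\sqrt m}{f(j)}\Big)^{-1}\prod_{j\ge m}\Big(1-\frac m{f(j)^2}\Big)^{-1},$$
which is $O(m^{-K})$ for every $K$. By (a) and Borel–Cantelli, only finitely many vertices are ever first. Among them, the one with the smallest $\zeta$ is eventually always first. ∎

In particular, $\lim\sigma_n=\zeta_{\rm hub}+H(\infty)$. So there is no explosion in case (B).

### Construction of the clocks

A *block* is a component of $T_\infty$ after finitely many edges are cut. It retains its birth times, and the cut edges remain as half-edges. A *branch* is a block with one half-edge. Cutting the edge created at step $n$ gives a branch $B_n$ containing $v_n$ and a complementary branch $B_n^c$.

In the next lemma, $\xi(B)$ plays the role of an effective starting time of $B$, and $M_s(B)$ indicates that $B$ effectively starts after time $s$.

**Lemma 8.** *In cases (A) and (B), there are functions $M_s(B)\in[0,1]$ of blocks, for $s\in\mathbb R$, and $\xi(B)\in\mathbb R\cup\{\infty\}$ of branches, with the following properties.*

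1. *They are unchanged by isomorphisms and by altering finitely many birth times. Delaying all births by $t$ replaces $M_s$ by $M_{s-t}$ and $\xi$ by $\xi+t$.*
2. *$M_s$ is multiplicative when a block is cut in two. It is nonincreasing in $s$, with limits $1$ at $-\infty$ and $0$ at $+\infty$. If $s<\xi(B)<\infty$, then $M_s(B)\ge1/e$.*
3. *$\mathbb P_\bullet(\xi<\infty)>0$, and $\mathbb E_Xe^{-K\xi}<\infty$ for all planted $X$ and all $K>0$.*
4. *For every seed and all $C,K>0$, $\ \mathbb E[M_{\xi(B_n)-C}(B_n^c);\,\xi(B_n)<\infty]=O(n^{-K})$.*

*Proof in case (A).* Let $c_0=\lim f(d)/d$. Let $t_1<t_2<\cdots$ be the birth times of the children of $\bullet$. The function
$$\Lambda(\theta)=\mathbb E\sum_je^{-\theta t_j}=\sum_{n\ge1}\prod_{j\le n}\frac{f(j)}{f(j)+\theta}$$
is finite for $\theta>c_0$. It is infinite at $c_0$, because $f(j)\ge c_0j$. So $\Lambda(\lambda)=1$ for some $\lambda>c_0$.

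We use the following standard result [10]; see also [14]. In a non-lattice general branching process with $\Lambda(\lambda)=1$ and $\Lambda(\theta)<\infty$ for some $\theta<\lambda$, the quantity $W(t)=e^{-\lambda t}\#\{\text{individuals born by time }t\}$ converges almost surely to a limit $W$, and $\mathbb EW(t)$ has a positive finite limit.

All moments of $W(t)$ are bounded. To see this, take $c_0<c'<\lambda$. Since $f(d)\le c'd+C$, comparison with a linear birth process shows that the number of children born by time $t$ has every $L^q$ norm $O(e^{c't})$. Hence $\sum_je^{-\lambda t_j}$ has all moments. Expand the $q$th power of
$$W(t)=e^{-\lambda t}+\sum_{t_j\le t}e^{-\lambda t_j}W_j(t-t_j),$$
where the $W_j$ are independent copies of $W(\cdot)$. Induction on $q\ge2$ gives
$$\mathbb EW(t)^q\le C_q+\Lambda(q\lambda)\sup_{s\le t}\mathbb EW(s)^q.$$
The supremum is finite because $Z(X)\le C|X|$, and $\Lambda(q\lambda)<1$. This proves boundedness. It follows that $\mathbb EW>0$. Since $W=0$ forces infinitely many independent copies of $W$ to vanish, $W>0$ almost surely.

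Each block $B$ therefore has a limit $W(B)=\lim_te^{-\lambda t}\#\{v\in B\text{ born by time }t\}\in(0,\infty)$, which is additive under cutting. Put
$$M_s(B)=\exp(-e^{\lambda s}W(B)),\qquad\xi(B)=-\lambda^{-1}\log W(B).$$
Properties 1–3 follow. (The moment bound passes from $\bullet$ to any $X$, because the process from $\bullet$ equals $X$ at time one with positive probability.)

For property 4, shift $\sigma_n$ to zero. At least $(n-1)/2$ vertices of $G_n$ have degree at most two. They and their future descendants contribute independent positive amounts to $W(B_n^c)$, with one of two fixed laws. Thus
$$\mathbb Ee^{-cW(B_n^c)/W(B_n)}\le\mathbb P_\bullet(W>\sqrt n)+(1-c'/\sqrt n)^{(n-1)/2}=O(n^{-K}).$$

*Proof in case (B).* Let $M_s(B)=\mathbf 1\{\zeta_v>s\text{ for all }v\in B\}$. Let $\xi(B)=\zeta_{\rm root}$ if the root minimizes $\zeta$ over $B$, and $\xi(B)=\infty$ otherwise.

At time $\sigma_n$, let $u$ have maximum degree $m$, and suppose that $m\ge n^{1/8}$. Put $d=\lfloor(\log n)/8\rfloor$. With $E_j,E_j'$ as in Lemma 7,
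$$\zeta_{v_n}-\zeta_u\ge H(m)-H(d)+\sum_{j\ge d}\frac{E_j'-1}{f(j)}-\sum_{j\ge m}\frac{E_j-1}{f(j)}.$$
We have $H(m)-H(d)\ge I(d)-1/f_1$, and $\mathbb Ee^{x(E_j-1)}\le e^{x^2}$ for all $x\le1/2$. For large $n$, Chernoff's bound with parameter $d$ gives
$$\mathbb P(\zeta_{v_n}\le\zeta_u+C\mid T_n)\le e^{-d(I(d)-C')}.$$
Since $I(d)\to\infty$, this and Lemma 7(a) prove property 4.

By Borel–Cantelli, every sufficiently late vertex has larger $\zeta$ than some earlier vertex. So $\zeta$ attains its minimum, and $M_s\to1$ as $s\to-\infty$. In the process from $\bullet$, the minimizer is the root of one of countably many branches that each start from $\bullet$. Hence $\mathbb P_\bullet(\xi<\infty)>0$. The exponential bound above gives $\mathbb E_Xe^{-K\zeta_{\rm root}}<\infty$. The remaining properties are immediate. ∎

The variable $\xi(B_n)-\sigma_n$ has the law of $\xi$ under $\mathbb P_\bullet$. So properties 3 and 4 and the Cauchy–Schwarz inequality give, for all $C,K>0$,
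$$\sum_{n>k}n^K\,\mathbb E_S\Big[e^{K(\sigma_n-\xi(B_n))_+}M_{\xi(B_n)-C}(B_n^c);\ \xi(B_n)<\infty\Big]<\infty.\tag{9}$$

### The cost of starting late

Let $\psi_d(s)$ be the expectation of $M_s$ for the block formed by a vertex of degree $d$ at time zero and its future descendants. For a finite list $Y$ of degrees, put $\psi_Y=\prod_{d\in Y}\psi_d$ and $Z(Y)=\sum_{d\in Y}f(d)$. For a tree $X$, write $\psi_X$ for the product over its degrees.

**Lemma 9.**

*(a) $\psi_{d+1}\psi_1\le\psi_d$. Thus adding a leaf to $X$ does not increase $\psi_X$.*

*(b) $\psi_d(s)\sim c_de^{-f(d)s}$ as $s\to\infty$, with $c_d>0$. Hence $\psi_d(s)\asymp e^{-f(d)s_+}$ on $\mathbb R$.*

*(c) Fix $p$ and $z>0$. Let $Y$ be the degree list of a finite tree with at most $p$ half-edges, and suppose $Z(Y)\ge z$. Then, with $C$ independent of $Y$,*
$$\psi_Y(s+L)\le Ce^{-zL}e^{zs_-}\psi_Y(s)\qquad(s\in\mathbb R,\ L\ge0).$$

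*Proof.* Conditioning on the first birth gives
$$\psi_d(s)=\int_0^\infty f(d)e^{-f(d)r}\psi_{d+1}(s-r)\psi_1(s-r)\,dr.$$
Therefore
$$\psi_d'=f(d)(\psi_{d+1}\psi_1-\psi_d).\tag{10}$$
Since $\psi_d'\le0$, part (a) follows.

By (10), $e^{f(d)s}\psi_d(s)$ is nondecreasing, and it is positive because $\psi_d(-\infty)=1$. Put $\kappa_d=\liminf_{s\to\infty}-s^{-1}\log\psi_d(s)\ge0$. Since $\psi_2\to0$, equation (10) gives $\kappa_1=f_1$, and then $\kappa_d\ge\min(f(d),\kappa_{d+1}+f_1)$. Iterating and using (1), we get $\kappa_d\ge\min(f(d),jf_1)$ for every $j$. So $\psi_d(s)=e^{-(f(d)+o(1))s}$. By (1), $\psi_{d+1}\psi_1/\psi_d$ decays exponentially. Dividing (10) by $\psi_d$ and integrating proves (b).

By (b) and monotonicity,
$$\psi_d(s+L)/\psi_d(s)\le\min\big(1,\,C_de^{-f(d)(L-s_-)_+}\big).$$
At least $(|Y|-p)/2$ entries of $Y$ are at most two. If $|Y|$ is large, apply the exponential bound to a bounded number of these entries whose total weight is at least $z$. The remaining lists $Y$ are finite in number, and for them apply it to all entries. This proves (c). ∎

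## 6. Proof of Proposition 5 in cases (A) and (B)

Let $\mu$ be forgotten, and let $R,\tilde R$ be $k$-twins. Label the leaves of $R$ by $1,\dots,p$, and give the leaf $o$ of $\hat R$ the label $0$. Let $R^\circ$ be the set of non-leaf vertices of $R$, with their degrees in $R$. Its total weight is $z^\circ=Z(R)-pf_1$. The twin $\tilde R$ has the same $p$ and $z^\circ$.

For $g\in C_c^\infty(\mathbb R)$, set $g(\infty)=0$ and
$$h_g(X,t)=\mathbb E_X\,g(t+\xi).$$
If $g$ is supported in $(-a,a)$, Lemma 8 gives
$$|g(\xi(B)-t)|\le CM_{t-a}(B),\qquad|h_g(X,t)|\le C\psi_X(-t-a).\tag{11}$$
Also $\partial_th_g=h_{g'}$, and for fixed $X$ we have $h_g(X,t)=O(e^{-Kt})$ as $t\to\infty$, for every $K$.

**Step 1: freezing the interior of $R$.** Fix $g_0,\dots,g_p\in C_c^\infty$ supported in $(-a,a)$. Given an embedding $\iota$ of $\hat R$ in $T_\infty$, cut the images of its $p+1$ pendant edges. This gives branches $B^0,\dots,B^p$ and a middle block $B^\circ$. For $L\ge0$, the statistic
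$$F_L=\frac1{\psi_{R^\circ}(L)}\sum_\iota\int_{\mathbb R}M_{t+L}(B^\circ)\prod_{i=0}^pg_i(\xi(B^i)-t)\,dt$$
is invariant.

Let $\sigma$ be the first time at which all of $\iota(\hat R)$ is present, and let $Y$ be the degree list of $B^\circ$ at that time. Call $\iota$ *clean* if $B^\circ$ then has no vertices besides $\iota(R^\circ)$. By (1), $Z(Y)\ge z^\circ$, with equality exactly when $\iota$ is clean.

The blocks evolve independently after time $\sigma$. In $\mathbb E_SF_L$ we may therefore replace $M_{t+L}(B^\circ)$ by $\psi_Y(t+L-\sigma)$. By Lemma 9,
$$\frac{\psi_Y(t+L-\sigma)}{\psi_{R^\circ}(L)}\longrightarrow\mathbf 1_{\{\iota\text{ clean}\}}\,e^{z^\circ(\sigma-t)}\qquad(L\to\infty),$$
and this ratio is at most $Ce^{z^\circ(\sigma-t)_+}\psi_Y(t-\sigma)$. For integrability of $F_L$ and for dominated convergence, it thus suffices to show that
$$\mathbb E_S\sum_\iota\int e^{z^\circ(\sigma-t)_+}M_t(B^\circ)\prod_{i=0}^p|g_i(\xi(B^i)-t)|\,dt<\infty.\tag{12}$$

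The embeddings inside the seed contribute a finite amount, by property 3. Any other embedding has a last-born vertex $v_n$ with $n>k$. This vertex is the image of a leaf $i$, and then $B^i=B_n$ and $\sigma=\sigma_n$. There are at most $Cn^{|R|}$ such embeddings. Their integrands vanish unless $|t-\xi(B_n)|<a$. By (11) and multiplicativity, each integrand is at most
$$Ce^{z^\circ(\sigma_n-\xi(B_n))_+}M_{\xi(B_n)-2a}(B_n^c).$$
So (12) follows from (9).

Apply Lemma 4 to $F_L$ and let $L\to\infty$. Group the clean embeddings by the image of the oriented edge from $o$ to the root, and condition at the time this edge is created. After a change of the time variable, we obtain the absolutely convergent identity
$$\int_{\mathbb R}\big\langle h_{g_0}(\cdot,t),\,u(\cdot,t)\big\rangle\,dt=0.\tag{13}$$
Here $u(X,t)$ is the expectation, for the planted process started from $X$ at time $t$, of
$$\sum_{\text{clean embeddings of }R}e^{z^\circ\sigma}\prod_{i=1}^pg_i(\xi(B^i)).$$

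We compute $u$ by recording which part of $R$ is already present in $X$. A *partial embedding* consists of a subtree $A\subseteq R$ containing the root, and an embedding $j:A\to X$ such that every child of $j(v)$, for $v\in A\cap R^\circ$, lies in $j(A)$. For a leaf $i$ of $R$, let $X_i$ be the subtree of $X$ at $j(i)$ if $i\in A$, and let $X_i=\bullet$ otherwise. Then
$$u(X,t)=\sum_{(A,j)}V_A,\qquad V_A=U_A(t)\prod_{i\in A}h_{g_i}(X_i,t),$$
where $U_R(t)=e^{z^\circ t}$ and, for $A\ne R$,
$$U_A(t)=\int_t^\infty e^{-Z^\circ(A)(s-t)}\sum_xf_{A,x}\,\eta_x(s)\,U_{A+x}(s)\,ds.\tag{14}$$
In this formula $Z^\circ(A)=\sum_{v\in A\cap R^\circ}f(d_A(v))$. The factor $\eta_x(s)$ equals $h_{g_x}(\bullet,s)$ if $x$ is a leaf of $R$, and equals $1$ otherwise. Equation (14) conditions on the next birth to an image of a vertex in $A\cap R^\circ$. In a clean embedding, that child must be the image of a missing vertex $x$.

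**Step 2: cancelling the term $\mathcal E(h_{g_0})$.** All these expressions are linear in each test function that they involve. Let $\partial_i$ denote the operation of replacing $g_i$ by $g_i'$, for $1\le i\le p$. Identity (13) holds for all test functions, so it remains true after any polynomial in $\partial=(\partial_1,\dots,\partial_p)$ is applied to $u$.

Iterate (14), using the waiting times as variables of integration. This writes $e^{-z^\circ t}U_A(t)$ as a sum of integrals of products $\prod_{i\notin A}h_{g_i}(\bullet,t+r_i)$, against exponential weights that do not depend on $t$. The last vertex added is a leaf. So the rapid decay of $h_g(\bullet,\cdot)$ justifies differentiating under the integrals, and
$$U_A'=\Big(z^\circ+\sum_{i\notin A}\partial_i\Big)U_A.$$
Comparing this with the derivative of (14) gives
$$\Delta_A(\partial)V_A=\sum_xf_{A,x}V_{A+x},\qquad\text{where}\quad\Delta_A(y)=Z^\circ(A)-z^\circ-\sum_{i\notin A}y_i.$$
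The trees $X_1,\dots,X_p$ are held fixed in this identity.

Put $\Pi=\prod_{A\ne R}\Delta_A$. Define $N_R=\Pi$ and $\Delta_AN_A=\sum_xf_{A,x}N_{A+x}$. Each $N_A$ is a polynomial, because a chain of subtrees uses each denominator at most once. Clearing denominators successively gives
$$\Pi(\partial)\,u(X,t)=\sum_{(A,j)}N_A(\partial)\Big[e^{z^\circ t}\prod_{i=1}^ph_{g_i}(X_i,t)\Big].\tag{15}$$
At the point $\mathbf f=(f_1,\dots,f_1)$ we have $\Delta_A(\mathbf f)=Z(A)-Z(R)$. So by (3),
$$N_A(\mathbf f)=\Pi(\mathbf f)\,\Phi_R(A)\ne0.\tag{16}$$

Mark the corresponding objects for $\tilde R$ with tildes, and set
$$w=\tilde N_\bullet(\partial)\Pi(\partial)\,u-N_\bullet(\partial)\tilde\Pi(\partial)\,\tilde u.$$
The twins have the same $p$ and $z^\circ$, so (15) shows that $w(\bullet,t)=0$. Hence (13) gives
$$\int_{\mathbb R}\Big[\sum_S\mu(S)\sum_eh_{g_0}(S_e^-,t)\,w(S_e^+,t)+h_{g_0}(\bullet,t)\,\mathcal E(w(\cdot,t))\Big]dt=0.\tag{17}$$

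**Step 3: making the leaves late.** For $g\in C_c^\infty$, conditioning on the first birth gives
$$h_g(\bullet,t)=f_1e^{f_1t}\int_t^\infty e^{-f_1r}h_g(L_2,r)\,dr.$$
Also $Z(X)>f_1$ for $X\ne\bullet$. So (11) and Lemma 9(b) give
$$\lim_{s\to\infty}e^{f_1s}h_g(X,t-s)=\mathbf 1_{\{X=\bullet\}}\,\kappa(g)\,e^{f_1t},\qquad\kappa(g)=f_1\int_{\mathbb R}e^{-f_1r}h_g(L_2,r)\,dr.\tag{18}$$
Integration by parts shows that $\kappa(g')=f_1\kappa(g)$.

Fix a nonzero $g\ge0$ supported in $(-a,a)$. By property 3, $h_g(\bullet,\cdot)$ is not identically zero, so $\kappa(g)>0$. Take $g_0=g$ and $g_1=\dots=g_p=g(\cdot-s)$, and write $w_s$ for the resulting $w$.

By (18), in the limit $s\to\infty$ each $\partial_i$ acts as multiplication by $f_1$. Only partial embeddings with all $X_i=\bullet$ survive, and these are the isomorphisms $A\to X$. So (15) and (16) give
$$e^{pf_1s}w_s(X,t)\longrightarrow c_*\,e^{Z(R)t}\big(\varphi_R(X)-\varphi_{\tilde R}(X)\big),\qquad c_*=\kappa(g)^pN_\bullet(\mathbf f)\tilde N_\bullet(\mathbf f)\ne0.\tag{19}$$

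We now check that the limit can be taken in (17). For $s\ge0$, (11) and Lemma 9(c) give
$$e^{f_1s}|h_{g^{(m)}}(X_i,t-s)|\le C_me^{f_1t_+}\psi_{X_i}(-t-a).$$
Lemma 9(b) gives $e^{z^\circ t}\le Ce^{z^\circ t_+}\psi_{R^\circ}(-t-a)$. The tree obtained from $R$ by replacing each leaf $i$ with $X_i$ contains $X$, so $\psi_{R^\circ}\prod_i\psi_{X_i}\le\psi_X$ by Lemma 9(a). The number of partial embeddings is bounded uniformly in $X$. Therefore
$$e^{pf_1s}|w_s(X,t)|\le Ce^{Kt_+}\psi_X(-t-a),\qquad K=Z(R).$$

With this bound, the seed terms in (17) are integrable, because $h_g$ decays rapidly at $+\infty$ and $\psi_X(-t-a)$ decays exponentially at $-\infty$. For the other term, the Markov property at $\sigma_n$ gives
$$\int h_g(\bullet,t)e^{Kt_+}\,\mathbb E_S\psi_{G_n}(-t-a)\,dt=\mathbb E_S\int g(t+\xi(B_n)-\sigma_n)\,e^{Kt_+}M_{\sigma_n-t-a}(B_n^c)\,dt.$$
On the support of the last integrand, $|t-(\sigma_n-\xi(B_n))|<a$. So these quantities are summable over $n$ by (9).

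Insert (19) in (17) by dominated convergence. The seed terms vanish by (4), leaving
$$\big(b(R)-b(\tilde R)\big)\int_{\mathbb R}h_g(\bullet,t)\,e^{Z(R)t}\,dt=0.$$
The integral is positive and finite. This proves Proposition 5, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

The idea is that the hub acquires so many young branches that they hide its old ones. For $f(d)=d^\alpha$ with $\alpha>1$, only shapes of bounded size occur infinitely often at the hub [11], so this cannot happen. See also [8] for the structure of explosive trees.

Write $\rho(d)=f(d)/d$. Fix two seeds and $\varepsilon>0$. By Lemma 7(b), we can choose $D$ larger than all degrees in the seeds so that, under either seed, the following event $\mathcal G$ has probability at least $1-\varepsilon$: the first vertex $v$ to reach degree $D$ is also the first to reach every larger degree.

At time $s_v(D)$, the vertex $v$ has $D$ finite *old* branches. A *new* branch starts from $\bullet$ at each time $s_v(j)$, $j>D$. All these branches evolve independently of each other and of the remaining holding times of $v$.

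Let $\Xi_N$ be the multiset of the $N$ branches at time $s_v(N)$, and let $\Theta_N$ be the multiset of the new ones. A branch that has exploded is recorded by a special symbol. The law of $\Theta_N$ does not depend on the seed. On $\mathcal G$, the multiset $\Xi_N$ determines the whole tree at the first step at which the maximum degree is $N$.

**Step 1: the old branches stay small.** We find a sequence of values $N\to\infty$, and integers $q=q_N\to\infty$ along it, such that
$$q\log(q\rho(N))=o(\log N),\tag{20}$$
and such that, almost surely on $\mathcal G$, every old branch has at most $q$ vertices at time $s_v(N)$ for all large $N$ in the sequence.

Each old branch, run on its own, has a hub $u$ by Lemma 7. On $\mathcal G$ we have $\zeta_u\ge\zeta_v$, and hence $\zeta_u>\zeta_v$ almost surely.

Suppose first that $H(\infty)<\infty$. The old branch explodes at time $\zeta_u+H(\infty)$, which is strictly later than $\lim_Ns_v(N)=\zeta_v+H(\infty)$. So its size at the times $s_v(N)$ is bounded. By hypothesis there is a sequence along which $\rho(N)=N^{o(1)}$. Let $q$ tend to infinity along it slowly enough for (20).

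Suppose next that $H(\infty)=\infty$. Then $\rho(N)\le(\log N)^2$ for infinitely many $N$. Along these values take $q=\lfloor\log\log N\rfloor$, so that (20) holds. Put $d=\lceil\log\log\log N\rceil$. Then
$$H(N)-H(d)\le I(d)+I(\lceil\log\log N\rceil)+I(\lceil\log N\rceil)\longrightarrow0.$$
Consequently $s_u(d)-s_v(N)\to\zeta_u-\zeta_v>0$. For large $N$, the old branch therefore has maximum degree less than $d$ at time $s_v(N)$. By Lemma 7(a) and Borel–Cantelli, its size is eventually at most $d^8\le q$.

**Step 2: the new branches produce every small shape.** By the law of large numbers, with probability tending to one all new branches with index $j\in[N/2,3N/4]$ have ages
$$s_v(N)-s_v(j)=\sum_{j\le i<N}\frac{E_{v,i}}{f(i)}\in\Big[\frac1{5\rho(N)},\ \frac2{\rho(q)}\Big].\tag{21}$$
Let $X$ be a planted tree with at most $q$ vertices, and fix an order in which to build it. Each required birth has rate at least $f_1$, and the total rate is always at most $2q\rho(q)$. So a branch whose age $t$ lies in the interval (21) has shape $X$ with probability at least
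$$e^{-2q\rho(q)t}\,\frac{(f_1t)^{|X|-1}}{(|X|-1)!}\ \ge\ e^{-4q}\Big(\frac{f_1}{5q\rho(N)}\Big)^q=:\eta.$$
By (20), $\eta=N^{-o(1)}$, so $N\eta\to\infty$.

**Step 3: the old branches are hidden.** Condition on holding times of $v$ that satisfy (21). Let $X\ne\bullet$ have at most $q$ vertices. Each branch in (21) can be sampled as follows. With probability $2\eta$, toss a fair coin between $X$ and $\bullet$. Otherwise, sample from a residual law.

Condition on the number $r$ of coin tosses and on all the other branches. The total variation distance between $\Theta_N\uplus\{X\}$ and $\Theta_N\uplus\{\bullet\}$ is then at most
$$d_{\rm TV}\big(1+\mathrm{Bin}(r,\tfrac12),\ \mathrm{Bin}(r,\tfrac12)\big)\le C/\sqrt{r+1}.$$
Since $r\to\infty$ in probability, the distance tends to zero, uniformly in $X$ and in the admissible holding times.

Now condition also on the old branches, and replace them by $\bullet$ one at a time. By Step 1, $\Xi_N$ is within total variation distance $\varepsilon+o(1)$ of $\Theta_N$ together with $D$ copies of $\bullet$. This last law is the same for both seeds. Allowing also for the failure of $\mathcal G$, the two trees stopped when their maximum degree first equals $N$ are within distance $4\varepsilon+o(1)$ of each other.

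Couple the two stopped trees optimally. When they are isomorphic they have the same number of vertices, and the Markov property lets us keep them isomorphic at all later steps. Hence $\delta_f(S,S')\le4\varepsilon$. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

## References

1. K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* 39 (1968).
2. S. Banerjee and S. Bhamidi. Persistence of hubs in growing random networks. *Probab. Theory Related Fields* 180 (2021).
3. S. Bubeck, R. Eldan, E. Mossel and M. Z. Rácz. From trees to seeds: on the inference of the seed from large trees in the uniform attachment model. *Bernoulli* 23 (2017). arXiv:1409.7685.
4. S. Bubeck, E. Mossel and M. Z. Rácz. On the influence of the seed graph in the preferential attachment model. *IEEE Trans. Netw. Sci. Eng.* 2 (2015), 30–39.
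5. N. Curien, T. Duquesne, I. Kortchemski and I. Manolescu. Scaling limits and influence of the seed graph in preferential attachment trees. *J. Éc. polytech. Math.* 2 (2015), 1–34.
6. P. Galashin. Existence of a persistent hub in the convex preferential attachment model. *Probab. Math. Statist.* 36 (2016).
7. T. Iyer. Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees. arXiv:2410.24170.
8. T. Iyer and B. Lodewijks. On the structure of genealogical trees associated with explosive Crump–Mode–Jagers branching processes. arXiv:2311.14664.
9. D. C. Marchand and I. Manolescu. Influence of the seed in affine preferential attachment trees. *Bernoulli* 26 (2020). arXiv:1810.13275.
10. O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57 (1981).
11. R. Oliveira and J. Spencer. Connectivity transitions in networks with super-linear preferential attachment. *Internet Math.* 2 (2005).
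12. E. A. Peköz, A. Röllin and N. Ross. Degree asymptotics with rates for preferential attachment random graphs. *Ann. Appl. Probab.* 23 (2013), 1188–1218.
13. M. Z. Rácz and S. Bubeck. Basic models and questions in statistical network analysis. *Statist. Surv.* 11 (2017). arXiv:1609.03511.
14. A. Rudas, B. Tóth and B. Valkó. Random trees and general branching processes. *Random Structures Algorithms* 31 (2007).
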